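\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\dO}{{\partial\Omega}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\dv}{div}

\title{\bfseries Well-Posedness and Absence of Boundary Layers for the Navier--Stokes Equations with Vanishing Vertical Viscosity in Curved Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the incompressible Navier--Stokes equations with horizontal viscosity $1$ and vertical viscosity $\eps^2$, $0\le\eps\le1$, in a smooth bounded domain with no-slip walls. We assume only that the mean curvature of the wall is positive at the points where the wall is horizontal; discs and balls are examples. In two dimensions we prove global well-posedness for arbitrary $H^1$ data, including the case of purely horizontal viscosity, with an $H^1$ bound that is uniform in time and in $\eps$. In three dimensions the same holds locally in time for large data and globally for small data. Unlike at a flat wall, no boundary layer appears at leading order: the solutions converge at rate $\eps$ in the energy norm and, in two dimensions, at rate $\eps^{1/2}$ in $L^4_tL^\infty$, without any corrector. For planar domains with nondegenerate horizontal tangencies, the curvature condition is also necessary for a uniform linear $H^1$ bound on small solutions.
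\end{abstract}

\section{Introduction}

\subsection{Background and the limiting problem}
Models of large-scale ocean flow represent turbulent mixing by two eddy viscosities, the vertical one being far smaller than the horizontal one \cite{CDGGbook}. Their mathematical theory has been developed in the whole space and between walls that are either horizontal or vertical. The walls of a basin are neither, and this paper concerns such curved walls. Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded connected open set with $C^\infty$ boundary. Write $x=(x_h,x_d)$, where $x_d$ is the vertical coordinate. For $0\le\eps\le1$ we study
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\pa_tu^\eps+u^\eps\cdot\nabla u^\eps+\nabla p^\eps-\Delta_hu^\eps-\eps^2\pa_d^2u^\eps=0,\qquad \dv u^\eps=0,\\
&u^\eps|_{\dO}=0,\qquad u^\eps|_{t=0}=u_0 .
\end{aligned}\right.
\end{equation}
The limiting problem is the case $\eps=0$. Horizontal diffusion acts across the wall wherever the wall is not horizontal, so the full no-slip condition is retained in the limit.

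For $\eps=0$ the energy inequality controls only $\nabla_hu$, whereas the known proofs of uniqueness need vertical regularity. In a vertical cylinder one obtains it by differentiating the equation in $x_d$, which preserves the lateral boundary condition. On a sloping wall this fails: $\pa_du$ does not vanish there, and the vorticity satisfies no local boundary condition. Moreover, a smooth bounded domain always has points where the wall is horizontal, and there the normal diffusion degenerates.

\subsection{Related results on anisotropic viscosity}
In $\R^3$, Chemin, Desjardins, Gallagher and Grenier \cite{CDGG} solved the problem without vertical viscosity, locally for large data and globally for small data. Uniqueness in their class is due to Iftimie \cite{Iftimie}, and the critical theory to Paicu \cite{Paicu}. Iftimie and Planas \cite{IP} treated the half-space with an impermeable wall. The closest three-dimensional result is that of Paicu and Raugel \cite{PR}. They consider a vertical cylinder with no slip on the lateral wall, and remove the flat top and bottom by reflection. In two dimensions, global well-posedness is known in the plane and on the torus \cite{LZZ}, and in a flat channel \cite{CG1}.

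The limit $\eps\to0$ with no slip has been studied at flat horizontal walls, where it produces a boundary layer; see Tao \cite{Tao}, Cao and Guo \cite{CG2}, and Chen, Wang and Zhang \cite{CWZ}, who also discuss the three-dimensional work of Liu and Wang. By \cite{CWZ}, whenever the limiting flow slips along the wall, the $L^2$ error is of exact order $\eps^{1/2}$ and uniform convergence fails. The regime in which both viscosities vanish is a different problem, for which we refer to \cite{Masmoudi,GMM}.

To our knowledge, well-posedness of the limiting problem was not known in any smooth bounded domain, not even in a disc. We prove it for a large class of domains, together with estimates that are uniform in $\eps$.

\subsection{The characteristic points}
Let $n=(n_h,n_d)$ be the outer unit normal. Let $\kappa$ be the sum of the principal curvatures of $\dO$, with the sign that makes it positive for a ball. Our hypothesis concerns only the characteristic set $\Sigma=\{x\in\dO:n_h(x)=0\}$:
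\begin{equation}\label{C}
\kappa>0\quad\text{on }\Sigma. \tag{C}
\end{equation}
Every smooth domain with positive mean curvature satisfies \eqref{C}, and no convexity is required away from $\Sigma$. For scalar degenerate equations, a sign condition of this kind at characteristic points goes back to Fichera; see \cite{KN}. The difficulty here comes from the pressure.

Near a point of $\Sigma$ the wall is a graph $x_d=\varphi(x_h)$ with $\Delta_h\varphi\ne0$, and $\Sigma=\{\nabla_h\varphi=0\}$. Hence $\Sigma$ has zero surface measure, and it is finite if $d=2$. For $d=2$ the domain is also simply connected, because $\kappa\le0$ at the highest point of any hole.

\subsection*{Notation}
\begin{itemize}
\item $f\lesssim g$ means $f\le Cg$ with $C$ depending only on $\Omega$, and never on $\eps$. The symbols $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ refer to $L^2(\Omega)$, and $\|\cdot\|_\pa$ to $L^2(\dO)$.
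\item $b\in C^\infty(\overline\Omega)$ is positive in $\Omega$ and equals the distance to $\dO$ near $\dO$.
\item In $L^p_vL^q_h$ the $L^q$ norm is taken first, on horizontal sections. We put $Y=L^2_vL^\infty_h$ if $d=2$, and $Y=L^2_vL^4_h$ if $d=3$. Thus $Y\subset L^2_vL^4_h$ in both cases.
\item $P$ is the Leray projection onto $L^2_\sigma$, $Q=I-P$, and $V=H^1_0\cap L^2_\sigma$. The Stokes operator is $A=-P\Delta$, with $D(A)=H^2\cap V$; its standard theory can be found in \cite{Sohr}.
\item With $(a_1,\dots,a_d)=(1,\dots,1,\eps^2)$, we set $A_\eps=-P\sum_ia_i\pa_i^2$ and
\[
M=\|\nabla u\|,\qquad X^2=\sum_ia_i\|\pa_iu\|^2,\qquad D^2=\sum_ia_i\|\nabla\pa_iu\|^2+\|\pa_nu\|_\pa^2 .
\]
We write $M[v]$, $X[v]$, $D[v]$ when the field is not $u$.
\item If $d=2$, the coordinates are $(x,y)$ and $\nabla^\perp=(\pa_y,-\pa_x)$.
\end{itemize}

\subsection{Main results}
\begin{definition}
Let $0<T\le\infty$. A strong solution of \eqref{NS} on $(0,T)$ is a field $u\in L^\infty(0,T;V)\cap H^1(0,T;L^2)$ such that
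\[
\cN_T(u):=\|\nabla u\|_{L^\infty(0,T;L^2)}+\|(\nabla_hu,\eps\pa_du)\|_{L^2(0,T;H^1)}+\|\nabla u\|_{(L^2\cap L^4)(0,T;Y)}<\infty ,
\]
$u(0)=u_0$, and $\pa_tu+A_\eps u+P(u\cdot\nabla u)=0$.
\end{definition}

\begin{theorem}[Two dimensions, arbitrary data]\label{thm2}
Let $d=2$, assume \eqref{C}, and let $u_0\in V$. For every $\eps\in[0,1]$, problem \eqref{NS} has a unique strong solution $u^\eps$ on $(0,\infty)$. With a constant $C$ depending only on $\Omega$ and an upper bound for $\|\nabla u_0\|$,
\begin{gather}
\cN_\infty(u^\eps)\le C,\label{unif}\\
\|u^\eps-u^0\|_{L^\infty(0,\infty;L^2)}+\|\nabla_h(u^\eps-u^0)\|_{L^2(0,\infty;L^2)}\le C\eps,\label{rate}\\
\|u^\eps-u^0\|_{L^4(0,\infty;L^\infty(\Omega))}\le C\eps^{1/2}.\label{rateinf}
\end{gather}
\end{theorem}

\begin{theorem}[Three dimensions]\label{thm3}
Let $d=3$, assume \eqref{C}, and let $u_0\in V$. There are $T>0$ and $C$, independent of $\eps\in[0,1]$, such that \eqref{NS} has a unique strong solution $u^\eps$ on $(0,T)$, and \eqref{unif}--\eqref{rate} hold with $(0,T)$ in place of $(0,\infty)$. There is $c_\Omega>0$ such that one may take $T=\infty$ if $\|\nabla u_0\|\le c_\Omega$.
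\end{theorem}

\begin{remark}[No corrector is needed]
Interpolating \eqref{unif} and \eqref{rate} gives convergence in $L^\infty_tH^\theta$ at rate $\eps^{1-\theta}$ for $0\le\theta<1$. The estimates \eqref{unif}--\eqref{rateinf} all fail at a flat wall when the limiting flow slips \cite{CWZ}. We do not claim that our rates are optimal.
\end{remark}

Under \eqref{C}, small solutions satisfy $\cN_\infty(u^\eps)\lesssim\|\nabla u_0\|$ in both dimensions; see Proposition \ref{local}. A single summit on the bottom destroys this bound.

\begin{theorem}[Necessity of the curvature condition]\label{thmN}
Let $d=2$. Suppose that near some boundary point $\Omega=\{y>\varphi(x)\}$, and that $\varphi$ has a strict local maximum there. For every $T>0$ there are $\eps_k\downarrow0$ and divergence-free $u_{0,k}\in C_c^\infty(\Omega)$ with $\|\nabla u_{0,k}\|\to0$ whose solutions $u_k$ of \eqref{NS}, with $\eps=\eps_k$, satisfy
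\[
\|\nabla u_k\|_{L^\infty(0,T;L^2)}\big/\|\nabla u_{0,k}\|\longrightarrow\infty .
\]
\end{theorem}

\begin{remark}[Scope]
Among planar domains with $\kappa\neq0$ on $\Sigma$, the uniform linear bound for small data therefore holds if and only if \eqref{C} holds. Degenerate tangencies are not covered by Theorems \ref{thm2} and \ref{thm3}, and we make no necessity claim for $d=3$.
\end{remark}

\subsection{Main ideas}
First, we test the anisotropic equation with the \emph{isotropic} Stokes operator. The curvature then yields a positive boundary term near $\Sigma$, and the pressure yields a negative one of top order. Liu, Liu and Pego \cite{LLP} discovered that for the full Laplacian the Stokes pressure is strictly dominated by the viscous term. We show that this domination holds for each direction separately, and so survives when one viscosity vanishes. The resulting inequality is enough for Theorem \ref{thm3}.

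Second, in two dimensions the wall produces enstrophy at a rate that the energy does not control. We reduce global regularity to a bound on $\iint|u|^2|\pa_xu|^2$, which is the dissipation in the $L^4$ estimate of $u$. Lebesgue estimates of the velocity under one-directional diffusion were used in the whole plane by Cao and Wu \cite{CaoWu}. At a no-slip wall they are obstructed by the Stokes pressure.

Third, we control this pressure through the auxiliary field $w=A^{-1}A_0u$. Its $H^1$ estimate is driven by $\pa_x(u\otimes u)$ alone, with no vertical derivative. Away from $\Sigma$, a trace inequality converts this into a pressure bound. Near $\Sigma$ we test the wall stress against a lifting whose thickness adapts to the slope. The only critical term that remains carries a power of the slope and is absorbed.

Section \ref{s2} contains the inequalities that we need. Strong solutions are constructed in Section \ref{s3}, and the global estimate for the planar limiting flow is proved in Section \ref{s4}. Section \ref{s5} completes the proofs of Theorems \ref{thm2} and \ref{thm3}, and Section \ref{s6} proves Theorem \ref{thmN}. Condition \eqref{C} is assumed in Sections \ref{s2}--\ref{s5}.

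\section{Preliminaries}\label{s2}

The following inequalities are standard; they follow by extension to $\R^d$. For $f\in H^1(\Omega)$,
\begin{equation}\label{an1}
\|f\|_\pa^2+\|f\|_{L^\infty_vL^2_h}^2+\|f\|_Y^2\lesssim\|f\|\|f\|_{H^1},\qquad \|f\|_{L^\infty_vL^4_h}\lesssim\|f\|_{H^1}.
\end{equation}
If $d=2$, they also hold with $x$ and $y$ exchanged. For $f\in H^1_0(\Omega)$,
\begin{equation}\label{an2}
\|f\|_Y^2\lesssim\|f\|\|\nabla_hf\|,\qquad \|f\|_{L^\infty_vL^2_h}^2\le2\|f\|\|\pa_df\| .
\end{equation}
For $f=\pa_du$ we have neither a vertical derivative nor a zero trace. The curvature condition supplies a substitute.

\begin{lemma}\label{hardy}
For $f\in H^1(\Omega)$, put $Z=\|\nabla_hf\|+\|f\|_\pa$. Then $\|f\|\lesssim Z$ and $\|f\|_Y^2\lesssim\|f\|Z$. In particular, for $u\in D(A)$,
\begin{equation}\label{MD}
X\le M\lesssim D,\qquad \|(\nabla_hu,\eps\pa_du)\|_{H^1}\lesssim D,\qquad \|\nabla u\|_Y^2\lesssim MD .
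\end{equation}
\end{lemma}

\begin{proof}
We may take $f$ smooth. Integrating $\pa_1(x_1f^2)$ gives $\|f\|\lesssim Z$. Put $\rho^2=b+\lambda|\nabla_hb|^2+\tau$ with $\tau>0$, and $\xi=-\rho^{-2}\nabla_hb$. For a small fixed $\lambda>0$,
\[
\nabla_hb\cdot\nabla_h\rho^2=|\nabla_hb|^2+2\lambda\nabla_h^2b(\nabla_hb,\nabla_hb)\ge0 .
\]
On $\Sigma$ we have $-\Delta_hb=\kappa>0$, and $\rho$ is bounded below outside any neighborhood of $\Sigma$. Hence $\dv_h\xi\ge c\rho^{-2}-C$. Also $|\xi|\lesssim\rho^{-1}$, and $0\le\xi\cdot n_h\le\lambda^{-1}$ on $\dO$. Integrating $\dv_h(\xi f^2)$ yields $\|f/\rho\|\lesssim Z$, uniformly in $\tau$.

Next, $|\rho\xi|\lesssim1$, $|\dv_h(\rho\xi)|\lesssim\rho^{-1}$, and $\rho\xi\cdot n_h\to\lambda^{-1/2}|n_h|$ on $\dO$ as $\tau\to0$. Integrating $\dv_h(\rho\xi f^2)$ therefore gives
\begin{equation}\label{wtr}
\int_\dO|n_h|f^2\lesssim\|f\|Z .
\end{equation}
Almost every horizontal section $\Omega_z$ is smooth. The Sobolev inequality for the $BV$ function $f^2\mathbf 1_{\Omega_z}$ on $\R^{d-1}$ bounds its $L^\infty$ norm ($d=2$), or its $L^2$ norm ($d=3$), by a multiple of $\int_{\Omega_z}|f||\nabla_hf|+\int_{\pa\Omega_z}f^2$. Integrate in $z$. By the coarea formula the last term becomes the left side of \eqref{wtr}. Finally, \eqref{MD} follows by taking $f=\nabla u$, since $|\nabla u|=|\pa_nu|$ on $\dO$.
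\end{proof}

We also use classical facts on harmonic functions. The Dirichlet-to-Neumann map is a classical elliptic pseudodifferential operator of order $1$ on $\dO$, and its inverse on mean-zero functions has order $-1$ \cite[Ch.~7]{Taylor}.

\begin{lemma}\label{harm}
\textup{(a)} If $q\in H^1(\Omega)$ is harmonic, then $\|q\|_{L^\infty_vL^2_h}+\|b^{1/2}\nabla q\|\lesssim\|q\|_\pa$.

\textup{(b)} Let $d=2$. There is an operator $\cS\sigma(z)=\int_\dO S(z,\omega)\sigma(\omega)\,dS_\omega$ such that $\cS\sigma$ is holomorphic in $\Omega$ and $\operatorname{Im}\cS\sigma$ is the harmonic extension of $\sigma$. The tangential derivatives of $S(z,\cdot)$ of order $m\ge0$ are $O(|z-\omega|^{-1-m})$, and
\begin{equation}\label{HLS}
\|\cS\sigma\|\lesssim\|\sigma\|_{H^{-1/2}(\dO)},\qquad
\Big\|\int_\dO\frac{|\sigma(\omega)|}{|\cdot-\omega|}\,dS_\omega\Big\|_{L^4(\Omega)}\lesssim\|\sigma\|_\pa .
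\end{equation}

\textup{(c)} Let $d=2$. Every harmonic $\chi\in H^1(\Omega)$ equals $\pa_xk$ for a harmonic $k$ with
\[
\|k\|_{H^1}\lesssim\|\chi\|,\qquad \|k\|_{H^{-1/2}(\dO)}\lesssim\|k\|\lesssim\|\chi\|_{H^{-1}(\Omega)} .
\]
\end{lemma}

\begin{proof}
(a) The surface measure $\mu$ of a horizontal section satisfies $\mu(B_r)\lesssim r^{d-1}$ for all balls. It is thus a Carleson measure, and the first bound is the Carleson--H\"ormander embedding \cite{Hormander}. The second follows by multiplying $\Delta q^2=2|\nabla q|^2$ by the solution of $-\Delta\theta=1$, $\theta|_\dO=0$, which is comparable to $b$.

(b) The Riemann map of $\Omega$ extends to a diffeomorphism of the closures. Transport the Schwarz kernel of the disc by this map. The kernel bounds are then explicit, and the first inequality in \eqref{HLS} follows from Fourier series. For the second, flatten the boundary and use Minkowski's inequality in the normal variable $r$. Since $\|(|x|+r)^{-1}\|_{L^4_r(0,\infty)}=c|x|^{-3/4}$, it reduces to the Hardy--Littlewood--Sobolev inequality from $L^2(\R)$ to $L^4(\R)$.

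(c) Fix $z_0\in\Omega$. Let $F$ be holomorphic with $\operatorname{Re}F=\chi$ and $\operatorname{Im}F(z_0)=0$, and put $k=\operatorname{Re}\int_{z_0}^zF$. For $j=0,1$, Taylor series in the disc give $\|b^jG\|\lesssim\|b^{j+1}G'\|+|G(z_0)|$ for holomorphic $G$, and interior estimates give $\|b^{j+1}\nabla\chi\|\lesssim\|b^j\chi\|$. Hence $\|k\|_{H^1}\lesssim\|\chi\|$ and $\|k\|\lesssim\|b\chi\|$. Also $\|b\chi\|^2=\langle\chi,b^2\chi\rangle\lesssim\|\chi\|_{H^{-1}}\|b\chi\|$. The trace bound again follows from Fourier series.
\end{proof}

\section{Construction of strong solutions}\label{s3}

\subsection{A uniform coercivity estimate}
\begin{proposition}\label{coer}
There are $c,C>0$ such that, for all $\eps\in[0,1]$ and $u\in D(A)$,
\begin{equation}\label{coercive}
\langle A_\eps u,Au\rangle\ge cD^2-CX^2 .
\end{equation}
Moreover, $Q\Delta u=\nabla q$, where $q$ is harmonic and $\|q\|_\pa\lesssim\|\pa_nu\|_\pa$.
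\end{proposition}

\begin{proof}
By density we may take $u$ smooth. Put $g=\pa_nu$. On $\dO$ we have $\pa_iu=n_ig$ and $g\cdot n=\dv u=0$. Write $\nabla_\tau$ and $\dv_\tau$ for the tangential gradient and divergence. We start from
\begin{equation}\label{split}
\langle A_\eps u,Au\rangle=\sum_ia_i\big(\langle\pa_i^2u,\Delta u\rangle-\langle Q\pa_i^2u,Q\Delta u\rangle\big).
\end{equation}

\textit{Step 1: the viscous term.} This is a directional form of a classical identity \cite[Ch.~3]{Grisvard}. Let $\mathrm{II}=\nabla_\tau n$, and let $t_i=e_i-n_in$. For a scalar $f$ vanishing on $\dO$, write $f_n=\pa_nf$ and $f_{nn}=\nabla^2f(n,n)$. On $\dO$,
\[
\Delta f=f_{nn}+\kappa f_n,\qquad n\cdot\nabla\pa_if=n_if_{nn}+t_i\cdot\nabla_\tau f_n .
\]
Two integrations by parts give
\[
\langle\pa_i^2f,\Delta f\rangle-\|\nabla\pa_if\|^2=\int_\dO n_if_n\big(n_i\Delta f-n\cdot\nabla\pa_if\big)=\int_\dO\big(\kappa n_i^2f_n^2-\tfrac12n_it_i\cdot\nabla_\tau f_n^2\big).
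\]
Since $\dv_\tau(n_it_i)=\mathrm{II}(t_i,t_i)-\kappa n_i^2$, we obtain
\begin{equation}\label{gris}
\langle\pa_i^2u,\Delta u\rangle=\|\nabla\pa_iu\|^2+\int_\dO\kappa_i|g|^2,\qquad \kappa_i=\tfrac12\big(\kappa n_i^2+\mathrm{II}(t_i,t_i)\big).
\end{equation}
On $\Sigma$ we have $\sum_ia_i\kappa_i=\frac12(1+\eps^2)\kappa$. By \eqref{C} and compactness, uniformly in $\eps$,
\begin{equation}\label{kap}
\sum_ia_i\kappa_i\ge c-C|n_h|^2\quad\text{on }\dO .
\end{equation}

\textit{Step 2: the pressure as a boundary form.} For a tangent field $f$ on $\dO$, let $\pi_f$ be the harmonic function with $\pa_n\pi_f=-\dv_\tau f$ and zero boundary mean. Thus $\langle\nabla\pi_f,\nabla\theta\rangle=\int_\dO f\cdot\nabla_\tau\theta$ for all $\theta\in H^1$, and $\|\pi_f\|_\pa\lesssim\|f\|_\pa$. The operator $\cT f=\nabla_\tau\pi_f$ is pseudodifferential of order $1$. It is symmetric, because $\int_\dO\cT f\cdot f'=\langle\nabla\pi_f,\nabla\pi_{f'}\rangle$.

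The field $\pa_iu$ is divergence free and tangent to $\dO$. For smooth $\theta$, therefore,
\[
\langle\pa_i^2u,\nabla\theta\rangle=\int_\dO n_i\,\pa_iu\cdot\nabla\theta-\langle\pa_iu,\nabla\pa_i\theta\rangle=\int_\dO n_i^2g\cdot\nabla_\tau\theta .
\]
So $Q\pa_i^2u=\nabla\pi_{n_i^2g}$ and $Q\Delta u=\nabla\pi_g$, which proves the last assertion of the proposition. By symmetry of $\cT$,
\begin{equation}\label{comm}
\langle Q\pa_i^2u,Q\Delta u\rangle=\int_\dO\cT(n_i^2g)\cdot g=\|\nabla\pi_{n_ig}\|^2+\frac12\int_\dO[n_i,[n_i,\cT]]g\cdot g .
\end{equation}
Since $n_i$ is a smooth scalar, the double commutator has order $-1$. The last term is thus $O(\|g\|_{H^{-1/2}(\dO)}^2)$.

\textit{Step 3: a trace inequality with constant less than one.} Let $v$ be smooth, divergence free and tangent to $\dO$, and let $\pi=\pi_v$. We claim that
\begin{equation}\label{78}
\|\nabla\pi\|^2\le\tfrac78\|\nabla v\|^2+C\|v\|^2 .
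\end{equation}
Put $m=-\nabla b$, so that $m=n$ on $\dO$. Using $\int_\Omega v\cdot\nabla(m\cdot\nabla\pi)=0$, we find
\[
\|\nabla\pi\|^2=\int_\dO v\cdot\nabla\pi=\int_\Omega\dv\big(m\,(v\cdot\nabla\pi)\big)=\int_\Omega m_j\pa_jv_i\,\pa_i\pi+O(\|v\|\|\nabla\pi\|).
\]
As $\dv v=0$, the last integral equals $\int_\Omega G_{ij}\pa_jv_i$, where
\[
G_{ij}=\pa_i\pi\,m_j-d^{-1}(m\cdot\nabla\pi)\delta_{ij},\qquad |G|^2=|m|^2|\nabla\pi|^2-d^{-1}(m\cdot\nabla\pi)^2 .
\]
As in \cite{LLP}, we now use that the normal derivative of a harmonic function carries half of its energy near the wall. Indeed, $bm|\nabla\pi|^2-2b(m\cdot\nabla\pi)\nabla\pi$ vanishes on $\dO$, and integrating its divergence gives
\[
\int_\Omega\big(|m|^2|\nabla\pi|^2-2(m\cdot\nabla\pi)^2\big)=O\big(\|b^{1/2}\nabla\pi\|^2\big).
\]
We have $|m|^2=1+O(b)$ and $1-\frac1{2d}\le\frac56$. By Lemma \ref{harm}(a), $\|G\|^2\le\frac56\|\nabla\pi\|^2+C\|v\|_\pa^2$. Consequently
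\[
\|\nabla\pi\|^2\le\tfrac12\|\nabla v\|^2+\tfrac5{12}\|\nabla\pi\|^2+C\|v\|_\pa^2+C\|v\|\|\nabla\pi\| .
\]
Since $\frac67<\frac78$, \eqref{78} follows from \eqref{an1} and Young's inequality.

\textit{Step 4: conclusion.} Apply \eqref{78} to $v=\pa_iu$, whose trace is $n_ig$. With \eqref{split}--\eqref{comm}, this gives
\[
\langle A_\eps u,Au\rangle\ge\frac18\sum_ia_i\|\nabla\pa_iu\|^2+c\|g\|_\pa^2-C\big(X^2+\||n_h|g\|_\pa^2+\|g\|_{H^{-1/2}(\dO)}^2\big).
\]
We have $L^{4/3}(\dO)\subset H^{-1/2}(\dO)$, and the measure of $\{|n_h|<\tau\}$ tends to zero with $\tau$. Hence $\|g\|^2_{H^{-1/2}}\le\eta\|g\|_\pa^2+C_\eta\||n_h|g\|_\pa^2$ for every $\eta>0$. Finally, $\||n_h|g\|_\pa^2=\|\nabla_hu\|_\pa^2\lesssim XD$ by \eqref{an1} and \eqref{MD}. Young's inequality gives \eqref{coercive}.
\end{proof}

\subsection{Existence, uniqueness and stability}
Let $f,v\in D(A)$, and write $Av=-\Delta v+\nabla q$ as in Proposition \ref{coer}. Integration by parts gives
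\begin{equation}\label{tri}
\langle f\cdot\nabla v,Av\rangle=\int_\Omega(\pa_kf\cdot\nabla v)\cdot\pa_kv-\int_\Omega q\,\pa_if_j\,\pa_jv_i .
\end{equation}
Take $f=v$. Since $\pa_dv_d=-\dv_hv_h$, the first integrand is $O(|\nabla_hv||\nabla v|^2)$. By \eqref{an1}, \eqref{MD} and Lemma \ref{harm}(a),
\begin{equation}\label{cubic}
|\langle v\cdot\nabla v,Av\rangle|\lesssim\big(\|\nabla_hv\|_{L^\infty_vL^2_h}+\|q\|_{L^\infty_vL^2_h}\big)\|\nabla v\|_Y^2\le C_0M[v]D[v]^2 .
\end{equation}

\begin{proposition}\label{local}
For every $u_0\in V$ there are $T>0$ and $C$ such that, for every $\eps\in[0,1]$, problem \eqref{NS} has a strong solution on $(0,T)$ with $\cN_T(u)\le C$. If $\|\nabla u_0\|\le c_\Omega$, then $T=\infty$ is allowed and $\cN_\infty(u)\lesssim\|\nabla u_0\|$.
\end{proposition}

\begin{proof}
Let $P_m$ be the projection onto the first $m$ eigenfunctions of $A$, and let $u_m$ be the Galerkin approximation with data $P_mu_0$. It satisfies the energy identity
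\begin{equation}\label{energy}
\|u_m(t)\|^2+2\int_0^tX[u_m]^2=\|P_mu_0\|^2 .
\end{equation}
With $c$ from \eqref{coercive}, fix $u_*=P_Nu_0$ such that $\|\nabla(u_0-u_*)\|\le c/(4C_0)$. For $m\ge N$ put $v=u_m-u_*$, and test the equation with $Av$:
\[
\tfrac12\tfrac d{dt}M[v]^2+\langle A_\eps v,Av\rangle=-\langle v\cdot\nabla v+u_*\cdot\nabla v+F,Av\rangle,
\]
where $F=A_\eps u_*+(u_*+v)\cdot\nabla u_*$. Let $C_*$ denote constants depending on the smooth field $u_*$. By \eqref{tri}, $|\langle u_*\cdot\nabla v,Av\rangle|\le C_*M[v]D[v]$. Since $P$ is bounded on $H^1$,
\[
|\langle F,Av\rangle|=\Big|\langle\nabla PF,\nabla v\rangle-\int_\dO PF\cdot\pa_nv\Big|\le C_*(1+M[v])D[v].
\]
As long as $C_0M[v]\le c/2$, \eqref{coercive} and \eqref{cubic} give $\frac d{dt}M[v]^2+\frac c2D[v]^2\le C_*$. This condition therefore persists up to a time $T$ independent of $m$ and $\eps$.

For small data take $u_*=0$. Then $\frac d{dt}M^2+cD^2\lesssim X^2$ as long as $C_0M\le c/2$. By \eqref{energy}, $\sup M^2+\int D^2\lesssim\|\nabla u_0\|^2$ on that interval, which is therefore $(0,\infty)$ if $c_\Omega$ is small.

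In both cases \eqref{MD} bounds $\cN_T(u_m)$. Since $\|u\cdot\nabla u\|\lesssim M\|\nabla u\|_Y$ by \eqref{an1}, $\pa_tu_m$ is bounded in $L^2(0,T;L^2)$. The Aubin--Lions lemma and weak lower semicontinuity yield a strong solution.
\end{proof}

\begin{lemma}\label{stab}
Strong solutions are unique. If $u^\eps$ and $u^0$ are strong solutions on $(0,T)$ with the same data, then $v=u^\eps-u^0$ satisfies
\[
\sup_{(0,T)}\|v\|^2+\int_0^T\|\nabla_hv\|^2\lesssim\eps^2\,\cN_T(u^0)^2\exp\big(C\cN_T(u^0)^2\big).
\]
\end{lemma}

\begin{proof}
Let $u$ be a strong solution with parameter $\eps'\in\{0,\eps\}$, and put $v=u^\eps-u$. Then
\[
\tfrac12\tfrac d{dt}\|v\|^2+\|\nabla_hv\|^2+\eps^2\|\pa_dv\|^2=-\langle v\cdot\nabla u,v\rangle-(\eps^2-\eps'^2)\langle\pa_du,\pa_dv\rangle .
\]
By \eqref{an1}, \eqref{an2} and $\pa_dv_d=-\dv_hv_h$,
\begin{align*}
|\langle v\cdot\nabla u,v\rangle|&\lesssim\|\nabla_hu\|_{L^\infty_vL^2_h}\|v\|_Y^2+\|v_d\|_{L^\infty_vL^2_h}\|\pa_du\|_Y\|v\|_Y\\
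&\lesssim\big(\|\nabla_hu\|_{H^1}+\|\nabla u\|_Y\big)\|v\|\|\nabla_hv\| .
\end{align*}
The last term in the identity vanishes if $\eps'=\eps$. If $\eps'=0$, it is at most $\eps^2\|\pa_dv\|^2+\eps^2\|\pa_du\|^2$. Gronwall's inequality proves both assertions.
\end{proof}

\section{Regularity of the limiting flow in two dimensions}\label{s4}

In this section $d=2$, and we set
\[
W=\big\||u|\,|\pa_xu|\big\|,\qquad K=\|u\|_{L^4}.
\]
For $u\in V$, incompressibility gives $u\cdot\nabla u=2u_1\pa_xu+\nabla^\perp(u_1u_2)$. Hence
\begin{equation}\label{Qid}
Q(u\cdot\nabla u)=2Q(u_1\pa_xu).
\end{equation}
This reduction of the convective pressure is also used, at a flat wall, in \cite{CWZ}.

\subsection{A regularity criterion}
\begin{lemma}\label{crit}
For $u\in D(A)$ we have $W^2\lesssim M^3D$ and $|\langle u\cdot\nabla u,Au\rangle|\lesssim(WM)^{1/2}D^{3/2}$.
\end{lemma}

\begin{proof}
First, $W\le\|u\|_{L^\infty_vL^2_h}\|\pa_xu\|_Y\lesssim M(MD)^{1/2}\lesssim MD$. The square of a traceless $2\times2$ matrix is a multiple of the identity, so the first term of \eqref{tri} vanishes when $f=v=u$. By \eqref{Qid} and Lemma \ref{harm}(a),
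\[
|\langle u\cdot\nabla u,Au\rangle|=2|\langle u_1\pa_xu,\nabla q\rangle|\lesssim D\Big(\int_\Omega\frac{|u|^2|\pa_xu|^2}b\Big)^{1/2}.
\]
Cover $\dO$ by finitely many charts in which it is a graph over $x$ or over $y$. In the first kind, integration along vertical lines gives $|u|^2\lesssim b\|\pa_yu\|_Y^2$. In the second kind, integration along horizontal lines gives $|u|^2\lesssim b\|\pa_xu\|^2_{L^\infty_vL^2_h}$. Thus $|u|^2\lesssim bMD$ near $\dO$. In the same charts, \eqref{an1} for $\pa_xu$ gives $\int_{\{b<\tau\}}|\pa_xu|^2\lesssim\tau MD$ for $\tau\le\tau_0(\Omega)$. Therefore
\[
\int_\Omega\frac{|u|^2|\pa_xu|^2}b\lesssim\frac{W^2}\tau+\tau(MD)^2 .
\]
Choose $\tau=c_1W/(MD)$, which is at most $\tau_0$ for a small constant $c_1$.
\end{proof}

The rest of this section proves the following estimate.

\begin{proposition}\label{key}
Let $u$ be a strong solution of \eqref{NS} on $(0,T)$ with $\eps=0$, and put $E=\|u_0\|$. Then
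\[
\int_0^TW^2\,dt\lesssim\big(1+\|\nabla u_0\|^4\big)\exp\big(CE^2(1+E^2)\big).
\]
\end{proposition}

From now until the end of the section, $u$ is such a solution. Thus $X=\|\pa_xu\|$, $\|u(t)\|\le E$ and $\int_0^TX^2\le E^2/2$.

\subsection{The auxiliary field}
Write $u=\nabla^\perp\psi$ with $\psi\in H^2_0$. For almost every $t$ we have $\psi_{xx}=-\pa_xu_2\in H^1$. Put
\[
\sigma=\psi_{xx}|_\dO,\qquad \Pi=\cS\sigma=p+i\tilde p .
\]
Since $\pa_x^2u=\nabla^\perp\psi_{xx}$ and $\psi_{xx}-\tilde p\in H^1_0$, the Stokes pressure is given by
\begin{equation}\label{stokesp}
Q\pa_x^2u=\nabla^\perp\tilde p=\nabla p .
\end{equation}
Define $w=A^{-1}A_0u\in D(A)$ and $\zeta=\pa_yw_1-\pa_xw_2\in H^1$. The identity $Aw=A_0u$ reads $P\nabla^\perp(\psi_{xx}-\zeta)=0$, so
\begin{equation}\label{dec}
\psi_{xx}=\zeta+\chi,\qquad \chi\in H^1(\Omega)\text{ harmonic}.
\end{equation}
The function $\zeta$ is the Laplacian of a function in $H^2_0$. It is therefore orthogonal to $\chi$, and
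\[
\|\nabla w\|=\|\zeta\|\le X,\qquad \|\chi\|\le X .
\]

\begin{lemma}\label{aux}
We have $w\in C([0,T];V)$, $\|\zeta(0)\|\le\|\pa_xu_0\|$, and
\[
\tfrac d{dt}\|\zeta\|^2+c\|\pa_x\zeta\|^2\lesssim W^2+X^2 .
\]
\end{lemma}

\begin{proof}
For $\theta\in D(A)$ we have $\langle w,A\theta\rangle=\langle\pa_xu,\pa_x\theta\rangle=\langle u,A_0\theta\rangle$. Hence $\pa_tw\in L^2(0,T;L^2_\sigma)$, with $\langle\pa_tw,A\theta\rangle=\langle\pa_tu,A_0\theta\rangle$. Since also $w\in L^2(0,T;D(A))$, $w$ is continuous with values in $V$, the initial bound holds, and
\[
\tfrac12\tfrac d{dt}\|\nabla w\|^2=\langle\pa_tu,A_0w\rangle=-\langle Aw,A_0w\rangle+\langle u\cdot\nabla u,\pa_x^2w-Q\pa_x^2w\rangle .
\]
Two integrations by parts, made for smooth $w$ and extended by density, give
\[
\langle u\cdot\nabla u,\pa_x^2w\rangle=\int_\Omega\pa_x(u_iu_j)\,\pa_j\pa_xw_i=O(W\|\nabla\pa_xw\|).
\]
By \eqref{Qid}, $|\langle u\cdot\nabla u,Q\pa_x^2w\rangle|\le2W\|\pa_x^2w\|$. Now apply Proposition \ref{coer} to $w$ with $\eps=0$, and use $\|\pa_xw\|\le X$ and $\|\pa_x\zeta\|\lesssim\|\nabla\pa_xw\|$.
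\end{proof}

\subsection{Estimates of the Stokes pressure}
Let $b_h(z)$ be the distance from $z$ to $\dO$ along the horizontal line through $z$. Hardy's inequality for $|u|^2$ on horizontal segments gives
\begin{equation}\label{H4}
\|b_h^{-1/2}u\|_{L^4}^4\lesssim W^2 .
\end{equation}

\begin{lemma}\label{press}
For every sufficiently small $s>0$ and almost every $t$, we have $|\Pi|\le\Pi_1+\Pi_2$, where
\begin{align*}
\|\Pi_1\|_{L^4}^2&\le C_sX(X+\|\pa_x\zeta\|),\\
\|b_h^{1/2}\Pi_2\|_{L^4}^4&\le CsW^2+C_s(E^2+\|\zeta\|^2)X^2 .
\end{align*}
The constant $C$ does not depend on $s$.
\end{lemma}

\begin{proof}
We may assume $X>0$. Near each point of $\Sigma$, after a translation and possibly a reflection,
\[
\Omega=\{y>\varphi(x)\},\qquad \varphi(0)=\varphi'(0)=0,\qquad \varphi''>0 .
\]
In particular $|\varphi'(x)|\simeq|x|$. Fix $\beta_0\in C_c^\infty(-1,1)$ with $0\le\beta_0\le1$ and $\beta_0=1$ on $[-\frac12,\frac12]$. In each of these charts let $\beta=\beta_0(x/s)$, regarded as a function on $\dO$. Let $\eta$ be $1$ minus the sum of these cutoffs. By \eqref{dec},
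\[
\Pi=\cS(\eta\zeta)+\cS(\eta\chi)+\sum\cS(\beta\sigma).
\]

\textit{Step 1: away from $\Sigma$.} Here constants may depend on $s$. Let $\tilde\eta$ be a smooth function on $\dO$ that equals $1$ near $\operatorname{supp}\eta$ and vanishes near $\Sigma$. For $G\in H^1(\Omega)$,
\begin{equation}\label{tr}
\|\tilde\eta G\|_\pa^2\le C_s(\|G\|+\|\pa_xG\|)\|G\|,\qquad
\|\tilde\eta G\|_{H^{1/2}(\dO)}^2\le C_s(\|G\|+\|\pa_xG\|)\|G\|_{H^1}.
\end{equation}
Indeed, on $\operatorname{supp}\tilde\eta$ the wall is locally a graph over $y$. Flattening it by a horizontal shift preserves $\pa_x$. After localization and Fourier transformation in $y$, both bounds follow from $|\widehat G(0,\xi)|^2\le2\int_0^\infty|\widehat G||\pa_x\widehat G|\,dx$.

The first bound in \eqref{tr}, with \eqref{HLS}, gives
\[
\|\cS(\eta\zeta)\|_{L^4}^2\le C_sX(X+\|\pa_x\zeta\|).
\]
This term is assigned to $\Pi_1$.

Next write $\chi=\pa_xk$ as in Lemma \ref{harm}(c), and put $G=\psi_x-k$. Then $\pa_xG=\zeta$, and $G=-k$ on $\dO$. We have $\|\psi_x\|_{H^1}\lesssim X$, because $\psi_x=-u_2$ and $\pa_yu_2=-\pa_xu_1$. Also $\|\chi\|_{H^{-1}}\lesssim\|\psi_x\|+\|\zeta\|$ by \eqref{dec}. Hence
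\[
\|G\|_{H^1}+\|k\|_{H^1}\lesssim X,\qquad \|G\|+\|k\|\lesssim E+\|\zeta\| .
\]
The trace of $\chi=\pa_xk$ is obtained from that of $k$ by a pseudodifferential operator of order $1$. By pseudolocality and \eqref{tr},
\[
\|\eta\chi\|_{H^{-1/2}(\dO)}^2\le C_s\big(\|\tilde\eta G\|_{H^{1/2}(\dO)}^2+\|k\|^2\big)\le C_s(E+\|\zeta\|)X .
\]
Put $F=\cS(\eta\chi)$. Within distance $s/4$ of $\Sigma$ we are away from $\operatorname{supp}\eta$, so $|F|\le C_s\|\eta\chi\|_{H^{-1/2}}$. Elsewhere $b_h\le C_sb$, and the mean value property $|F|\lesssim\|F\|/b$ gives $\int b^2|F|^4\lesssim\|F\|^4$. With \eqref{HLS} we conclude that
\[
\|b_h^{1/2}\cS(\eta\chi)\|_{L^4}^4\le C_s(E^2+\|\zeta\|^2)X^2 .
\]
This term is assigned to $\Pi_2$.

\textit{Step 2: an identity for the wall stress.} Let $\Xi\in C^\infty(\overline\Omega)$ vanish on $\dO$ together with its gradient, and put $\Psi=\pa_x\Xi$. Green's formula gives
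\[
\int_\dO\sigma\,\pa_n\Psi=\int_\Omega\psi_{xx}\Delta\Psi+\int_\Omega\nabla(\chi+\zeta)\cdot\nabla\Psi .
\]
The term with $\chi$ vanishes, since $\chi$ is harmonic and $\Psi|_\dO=0$. Since $\Xi\in H^2_0$, we have $\int\nabla\zeta\cdot\nabla\pa_x\Xi=\int\pa_x\zeta\,\Delta\Xi$. Since $\psi_x\in H^1_0$, we have $\int\psi_{xx}\Delta\Psi=\int\nabla\psi_x\cdot\nabla\pa_x\Psi$. Thus
\begin{equation}\label{lift}
\int_\dO\sigma\,\pa_n\pa_x\Xi=\int_\Omega\pa_xu\cdot\nabla^\perp\pa_x^2\Xi+\int_\Omega\pa_x\zeta\,\Delta\Xi .
\end{equation}

\textit{Step 3: the lifting near a point of $\Sigma$.} From here on, constants do not depend on $s$. Fix $z\in\Omega$ and put $\Lambda=4+\|\pa_x\zeta\|/X$. Let $r=y-\varphi(x)$; we use $(x,r)$ as integration variables, while $\pa_x$ is still taken at fixed $y$. For $0<|x|\le s$ define
\[
\rho(x)=|z-(x,\varphi(x))|,\qquad \ell(x)=\Big(\frac\Lambda{|x|}+\frac1{\rho(x)}\Big)^{-1},\qquad \delta(x)=|\varphi'(x)|\,\ell(x),
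\]
and
\[
\vartheta(x)=\frac{\beta(x)\,S\big(z,(x,\varphi(x))\big)}{\sqrt{1+\varphi'(x)^2}} .
\]
We have $\ell\simeq\min(|x|/\Lambda,\rho)$, $|\rho^{(m)}|\lesssim\rho^{1-m}$ and $|\beta^{(m)}|\lesssim|x|^{-m}$. With the kernel bounds of Lemma \ref{harm}(b), this gives
\[
|\ell^{(m)}|\lesssim\ell^{1-m},\qquad |\delta^{(m)}|\lesssim\delta\ell^{-m},\qquad |\vartheta^{(m)}|\lesssim\rho^{-1}\ell^{-m}.
\]
Fix $B\in C_c^\infty([0,1))$ with $B(\xi)=\xi^2/2$ near $0$, and set
\[
\Xi=\vartheta\,\varphi'\ell^2B(r/\delta).
\]
Near the wall $\Xi=\vartheta r^2/(2\varphi')$. Hence $\pa_x\Xi=-\vartheta r+O(r^2)$, and $\pa_n\pa_x\Xi=\beta S(z,\cdot)$ on $\dO$. The left side of \eqref{lift} is therefore $\cS(\beta\sigma)(z)$.

The function $\Xi$ need not be smooth at $x=0$. To be precise, one first replaces $\beta$ by $\beta\,(1-\beta_0(x/\tau))$, which obeys the same bounds, and lets $\tau\to0$ in \eqref{point} below. This is legitimate because $\sigma\in L^2(\dO)$.

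The support of $\Xi$ lies in $\{r\le\delta\}$. There $|\pa_x^m(r/\delta)|\lesssim\ell^{-m}$, because $|\varphi'|/\delta=1/\ell$ and $1/\delta\lesssim\ell^{-2}$. Consequently $|\pa_x^m\pa_y^j\Xi|\lesssim\rho^{-1}|x|\,\ell^{2-m}\delta^{-j}$. Since $\delta\simeq|x|\ell$,
\[
|\Delta\Xi|\lesssim\frac1{\rho|x|},\qquad |\nabla\pa_x^2\Xi|\lesssim\frac1{\rho\ell},\qquad |\nabla\pa_x^3\Xi|\lesssim\frac1{\rho\ell^2}.
\]
Split the first integral on the right of \eqref{lift} with $\gamma(x)=\beta_0(\Lambda\rho/(2|x|))$, which satisfies $|\gamma'|\lesssim1/\ell$. Where $\gamma\neq1$ we have $\ell\simeq|x|/\Lambda$, and we estimate directly. Where $\gamma\ne0$ we have $\ell\simeq\rho$, and we move $\pa_x$ off $u$, using $u|_\dO=0$. This yields
\begin{equation}\label{point}
|\cS(\beta\sigma)(z)|\lesssim\int_{|x|\le s}\frac{f(x)}{\rho(x)}\,dx+J(z),
\end{equation}
where
\[
f(x)=\frac1{|x|}\int_0^{Cx^2/\Lambda}\big(\Lambda|\pa_xu|+|\pa_x\zeta|\big)\,dr,\qquad
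J(z)=\int_{\Lambda\rho\le2|x|\le2s}\frac1{\rho^3}\int_0^{C|x|\rho}|u|\,dr\,dx .
\]
The function $f$ does not depend on $z$. By the Cauchy--Schwarz inequality in $r$,
\[
\int_{|x|\le s}f^2\,dx\lesssim\Lambda X^2+\Lambda^{-1}\|\pa_x\zeta\|^2\lesssim X(X+\|\pa_x\zeta\|).
\]
By \eqref{HLS}, the first term of \eqref{point} can be assigned to $\Pi_1$.

\textit{Step 4: the critical term.} It remains to show that $\|b_h^{1/2}J\|_{L^4}^4\lesssim sW^2$. On the domain of integration of $J$ we have $\rho\le|x|/2$, since $\Lambda\ge4$. So $z=(x',\varphi(x')+r')$ lies in the chart, $|x'|\simeq|x|$, and $\rho\gtrsim|x-x'|+r'$. By convexity of $\varphi$,
\[
b_h(x,\varphi(x)+r)\le\frac r{|\varphi'(x)|}\lesssim\frac r{|x|},\qquad\text{and likewise}\quad b_h(z)\lesssim\frac{r'}{|x|}.
\]
Substitute $r=|x|\xi$. Define
\[
U(x,\xi)=|x|^{1/4}\big(b_h^{-1/2}|u|\big)\big(x,\varphi(x)+|x|\xi\big)\quad\text{for }|x|\le s,\ 0<\xi\le C|x|,
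\]
and $U=0$ otherwise. By \eqref{H4}, $\iint U^4\,dx\,d\xi\lesssim W^2$. Since $|u|\lesssim\xi^{1/2}|x|^{-1/4}U$, and $\xi\lesssim\rho$ in the integral,
\[
b_h(z)^{1/2}J(z)\lesssim s^{1/4}\iint\frac{(r'\xi)^{1/2}}{(|x-x'|+r'+\xi)^3}\,U(x,\xi)\,dx\,d\xi .
\]
Young's inequality in $x$ leaves the kernel $(r'\xi)^{1/2}(r'+\xi)^{-2}$ on $(0,\infty)$. It is homogeneous of degree $-1$, and $\int_0^\infty\xi^{1/2}(1+\xi)^{-2}\xi^{-1/4}\,d\xi<\infty$. It therefore defines a bounded operator on $L^4(0,\infty)$ \cite[Theorem 319]{HLP}. This proves the required bound, and we assign $J$ to $\Pi_2$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
Write $Q(u\cdot\nabla u)=\nabla\pi$, with $\pi$ of mean zero. By \eqref{stokesp},
\[
\pa_tu+u\cdot\nabla u-\pa_x^2u=\nabla\pi-\nabla p .
\]
Every term belongs to $L^2(0,T;L^2)$, and $|u|^2u\in L^\infty(0,T;L^2)$. Testing with $|u|^2u$ gives
\begin{equation}\label{L4}
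\tfrac14\tfrac d{dt}K^4+W^2\le\langle\nabla\pi,|u|^2u\rangle-\langle\nabla p,|u|^2u\rangle .
\end{equation}

\textit{Step 1: the convective pressure.} By \eqref{Qid} and the boundedness of $Q$ on $L^{4/3}$,
\[
\|\pi\|_{L^4}\lesssim\|\nabla\pi\|_{L^{4/3}}\lesssim KX,\qquad \|\nabla\pi\|\lesssim W .
\]
In the horizontal component we integrate by parts, which gives $|\langle\pa_x\pi,|u|^2u_1\rangle|\lesssim K^2XW$. In the vertical component we use \eqref{an2} on horizontal segments for $|u|^2$, and on vertical segments for $u_2$:
\[
|\langle\pa_y\pi,|u|^2u_2\rangle|\le\|\nabla\pi\|\,\big\||u|^2\big\|_Y\|u_2\|_{L^\infty_vL^2_h}\lesssim W(K^2W)^{1/2}(EX)^{1/2}.
\]

\textit{Step 2: the Stokes pressure.} Since $\nabla p=(\pa_xp,-\pa_x\tilde p)$, both components can be integrated by parts in $x$. By Lemma \ref{press} and \eqref{H4},
\[
|\langle\nabla p,|u|^2u\rangle|\lesssim\int_\Omega|\Pi||u|^2|\pa_xu|\lesssim WK\|\Pi_1\|_{L^4}+W^{3/2}\|b_h^{1/2}\Pi_2\|_{L^4}.
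\]

\textit{Step 3: closing the estimate.} Insert these bounds in \eqref{L4} and apply Young's inequality. Fix $s$, depending only on $\Omega$, so small that the term $CsW^2$ from Lemma \ref{press} is absorbed. We obtain
\[
\tfrac d{dt}K^4+2W^2\lesssim(1+E^2)X^2\big(1+K^4+\|\zeta\|^2\big)+K^2X\|\pa_x\zeta\| .
\]
Add $\lambda$ times the inequality of Lemma \ref{aux}, with $\lambda>0$ so small that its contribution to the right side is at most $W^2+CX^2$. Bound the last term above by $\lambda c\|\pa_x\zeta\|^2+CX^2K^4$. Then $\mathcal E=1+K^4+\lambda\|\zeta\|^2$ satisfies
\[
\tfrac d{dt}\mathcal E+W^2\lesssim(1+E^2)X^2\mathcal E .
\]
Since $\int_0^TX^2\le E^2/2$ and $\mathcal E(0)\lesssim1+\|\nabla u_0\|^4$, Gronwall's inequality proves the proposition. \qed

\section{Justification of the vanishing vertical viscosity limit}\label{s5}

\subsection{Proof of Theorem \ref{thm3}}
Existence and the uniform bound follow from Proposition \ref{local}. Uniqueness and the rate follow from Lemma \ref{stab}. \qed

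\subsection{Proof of Theorem \ref{thm2}}
Uniqueness is again given by Lemma \ref{stab}.

\textit{Step 1: two enstrophy inequalities.} We may test with $Au$ if $u$ is a Galerkin approximation, or a strong solution with $\eps>0$. Proposition \ref{coer} and Lemma \ref{crit} give
\begin{equation}\label{ens}
\tfrac d{dt}M^2+cD^2\lesssim X^2+W^2M^2 .
\end{equation}
Since $W^2M^2\lesssim M^5D$, this implies $\frac d{dt}M^2+\frac c2D^2\lesssim1+M^{10}$. So for $\eps=0$ the existence time is bounded below in terms of $\|\nabla u_0\|$ alone.

For $\eps>0$ we have $\|u\|_{H^2}\lesssim D/\eps$. Agmon's inequality $\|u\|_{L^\infty}^2\lesssim\|u\|\|u\|_{H^2}$ then gives the classical estimate
\[
\tfrac d{dt}M^2+cD^2\lesssim X^2+\eps^{-6}\|u\|^2M^4,\qquad \int_0^\infty M^2\le\eps^{-2}\|u_0\|^2 .
\]
Hence $u^\eps$ is global for $\eps>0$, and \eqref{unif} holds for $\eps\in[\eps_0,1]$ with a constant depending also on $\eps_0>0$.

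\textit{Step 2: transfer of the estimate to small $\eps>0$.} Let $u^0$ be a strong solution on $(0,T)$, where $T\le\infty$. Let $B_0$ be the bound of Proposition \ref{key}, which does not depend on $T$. Let $T_\eps$ be the supremum of the times $t<T$ with $\int_0^tW[u^\eps]^2\le2B_0+1$. By \eqref{ens} and Gronwall's inequality,
\begin{equation}\label{R}
\sup_{(0,T_\eps)}M[u^\eps]^2+\int_0^{T_\eps}D[u^\eps]^2\le R^2,
\end{equation}
where $R$ depends only on $\Omega$ and the bound for $\|\nabla u_0\|$. Put $v=u^\eps-u^0$. Then
\[
W[u^\eps]\le W[u^0]+\big\||v||\pa_xu^\eps|\big\|+\big\||u^0||\pa_xv|\big\|,
\]
and \eqref{an1}--\eqref{an2} give
\[
\big\||v||\pa_xu^\eps|\big\|^2\lesssim\|v\|\|\pa_xv\|\,M[u^\eps]D[u^\eps],\qquad
\big\||u^0||\pa_xv|\big\|^2\lesssim\|\nabla u^0\|^2\|\pa_xv\|\|\pa_xv\|_{H^1}.
\]
By Lemma \ref{stab} and \eqref{R},
\[
\int_0^{T_\eps}W[u^\eps]^2\le2B_0+C\big(R,\cN_T(u^0)\big)\,\eps .
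\]
Therefore $T_\eps=T$ for $\eps\le\eps_0(R,\cN_T(u^0))$. For such $\eps$, \eqref{MD} gives $\cN_T(u^\eps)\lesssim R$.

\textit{Step 3: global existence and uniform bounds.} Let $\eps\to0$. By Lemma \ref{stab} and weak lower semicontinuity, $\cN_T(u^0)\lesssim R$ for every $T$ less than the maximal existence time. By Step 1, the solution $u^0$ is therefore global, and $\cN_\infty(u^0)\lesssim R$. Now repeat Step 2 with $T=\infty$. The threshold $\eps_0$ then depends only on $R$. Together with Step 1 this proves \eqref{unif}, and \eqref{rate} follows from Lemma \ref{stab}.

\textit{Step 4: uniform convergence.} Extend $v$ by zero. Integration along vertical lines gives $\|v\|_{L^\infty}^2\le2\|v\|_Y\|\pa_yv\|_Y$. By \eqref{an2}, \eqref{unif} and \eqref{rate},
\[
\int_0^\infty\|v\|_{L^\infty}^4\lesssim\|v\|_{L^\infty_tL^2}\|\pa_xv\|_{L^2_tL^2}\|\pa_yv\|_{L^4_tY}^2\le C\eps^2 .
\]
This is \eqref{rateinf}. \qed

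\section{Necessity of the curvature condition}\label{s6}

\begin{proof}[Proof of Theorem \ref{thmN}]
For $\eps>0$, planar solutions are global and smooth for $t>0$ in every smooth bounded domain, by the classical theory. Place the summit at the origin. For large $k$ put $\ell=k^{-2}$, and choose $0<\delta\le\ell/k$ so small that
\begin{equation}\label{hill}
\varphi(x)<-k\delta\qquad\text{for }\ell/k\le|x|\le k\ell .
\end{equation}
Take $0\le\alpha\in C_c^\infty(1,2)$, $\alpha\not\equiv0$, and $\beta\in C_c^\infty(-1,1)$ with $\beta'(0)\ne0$. Set
\[
\eps_k=\delta,\qquad u_{0,k}=\delta^2\,\nabla^\perp\big[\alpha(x/\ell)\beta(y/\delta)\big].
\]
By \eqref{hill}, this field is supported in $\Omega$, and $\|\nabla u_{0,k}\|\simeq(\ell\delta)^{1/2}\to0$.

Suppose that the ratio in the theorem is bounded along a subsequence. Extend $u_k$ by zero and put
\[
U_k(x,y,t)=\delta^{-1}u_k(\ell x,\delta y,\ell^2t),\qquad 0<t<1 .
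\]
By the energy identity, $U_k$ is bounded in $L^\infty_tL^2(\R^2)$ and $\pa_xU_k$ is bounded in $L^2_tL^2(\R^2)$. By assumption, $\pa_yU_k$ is bounded in $L^\infty_tL^2(\R^2)$. Let $U$ be a weak limit of the first components. Then $U\in L^2(0,1;H^1(\R^2))$. The rescaled half-line $\Gamma=\{0\}\times(-\infty,0]$ lies, locally uniformly, outside the rescaled domains, so the trace of $U$ on $\Gamma$ is zero.

Let $\Theta\in C_c^\infty((\R^2\setminus\Gamma)\times[0,1))$. By \eqref{hill}, its support lies in the rescaled domain for large $k$. Test the equation with the divergence-free field
\[
\big(\pa_y\Theta,-\tfrac\delta\ell\pa_x\Theta\big)(x/\ell,y/\delta,t/\ell^2).
\]
In the rescaled variables, the vertical viscosity and the nonlinear term contribute $O(\ell^2)$, and the second components contribute $O(\delta/\ell)$. In the limit,
\[
\iiint U\,(\pa_t+\pa_x^2)\pa_y\Theta+\iint\alpha(x)\beta'(y)\,\pa_y\Theta(x,y,0)=0 .
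\]
Take $\Theta$ to be the product of $\theta(x,t)$ and a function of $y$. It follows that
\[
y\longmapsto\iint U\,(\pa_t+\pa_x^2)\theta\,dx\,dt+\beta'(y)\int\alpha\,\theta(\cdot,0)\,dx
\]
is constant on $(0,\infty)$, and constant on $\R$ if $\theta$ vanishes near $x=0$. This function is square integrable, so the constant is zero.

Thus, for almost every $y>0$, $U$ solves the heat equation on the whole line, and $U=\beta'(y)e^{t\pa_x^2}\alpha$. For almost every $y<0$, it solves the heat equation on $\{x<0\}$ with zero initial and boundary values, so it vanishes there. Since $e^{t\pa_x^2}\alpha>0$ and $\beta'(0)\ne0$, the function $U$ jumps across $\{x<0,\ y=0\}$. This contradicts $\pa_yU\in L^2$.
\end{proof}

\end{document}
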